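# A short proof of the quantum Ramsey theorem, with an asymptotically sharp bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weaver proved that every operator system in $M_n(\mathbb C)$ with $n=8k^{11}$ has a quantum $k$-clique or a quantum $k$-anticlique. We give a short, self-contained proof from two extremal choices: we maximize a rank, and then we minimize a variance. The proof works for all $n\ge k^3+k^2-k$, which is optimal up to a factor $1+O(1/k)$.

## 1. Introduction

An *operator system* is a linear subspace $\mathcal V\subseteq M_n=M_n(\mathbb C)$ that contains the identity and is closed under adjoints. An orthogonal projection $P$ of rank $k$ is a (quantum) *$k$-clique* of $\mathcal V$ if $\dim P\mathcal VP=k^2$. It is a *$k$-anticlique* if $\dim P\mathcal VP=1$. We prove the following.

**Theorem.** *Let $k,\ell\ge1$ and $n>(\ell+1)(k^2-1)$. Then every operator system in $M_n$ has a $k$-clique or an $\ell$-anticlique.*

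For $\ell=k$ the hypothesis reads $n\ge k^3+k^2-k$. This includes $n=8k^{11}$, which is Weaver's quantum Ramsey theorem [9, Theorem 4.5].

### Previous results

Let $QR(k,\ell)$ be the least $N$ such that the conclusion of the Theorem holds for all $n\ge N$. Weaver [9, 10] showed that
$$(k-1)(k^2-1)<QR(k,k)\le 8k^{11}.$$
I know of no other proof of the upper bound in the literature, and of no improvement for general $k$. Allen and Kornell [1] proved that $QR(2,\ell)=3\ell-2$.

Weaver's proof has two cases. In the first, a greedy construction compresses $\mathcal V$ to diagonal matrices, which are handled by an explicit clique construction and Tverberg's theorem. In the second, he builds a triangular family of matrices, extracts another triangular family from it, and obtains a clique by an inductive choice of vectors and a dilation. These steps occupy Proposition 2.2, Lemmas 4.1–4.4 and the proof of Theorem 4.5 in [9].

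More is known about anticliques when $d=\dim\mathcal V$ is bounded. Knill, Laflamme and Viola [5] used Tverberg's theorem to find an $\ell$-anticlique once $n$ is of order $\ell d^2$. Recently Zhang [11], as reported in [6], showed that $n\ge \ell d-1$ suffices for $\ell\geq 2$ (and $n\ge\ell$). Liu [6] obtained the sharp condition $n\ge d+1$ for $\ell=2$. Both minimize the traceless parts of the compressions and use a sum of second variations. These results do not by themselves give a Ramsey theorem, because operator systems without $3$-cliques can have arbitrarily large dimension [9, Proposition 2.3].

Qiao [7] proved an analogue of Weaver's theorem for alternating bilinear maps. Chen and Ke [2] found the correct order of growth in that setting, using geometric rank and a theorem of Cohen and Moshkovitz [3].

### What is new

The main new step is Lemma 1: if $\mathcal V$ has no $k$-clique, then discarding fewer than $k^2$ dimensions of $\mathbb C^n$ leaves an operator system of dimension less than $k^2$. Its proof rests on one trace identity. It replaces Weaver's case distinction and all of his clique constructions, and it plays the role that algebraic geometry plays in [2, 3]. Perturbing a linear map of maximal rank is a classical idea; see Flanders [4].

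Lemma 2 then finds the anticlique. Its statement is slightly weaker than Zhang's bound and is not new. We give a short proof that needs only a first derivative. It combines the orthogonality construction of [5] with the least-squares idea in Roudneff's proof of Tverberg's theorem [8].

The proof uses none of the results cited above, and in particular it avoids Tverberg's theorem. It needs only elementary linear algebra and the fact that a continuous function on a compact set attains its minimum. It also lowers the exponent from $11$ to $3$ and shows that $QR(k,k)=k^3+O(k^2)$.

## 2. The proof

For a vector $v$, write $\mathcal Vv=\{Av:A\in\mathcal V\}$. Since $\mathcal V$ is closed under adjoints,
$$w\perp\mathcal Vv\quad\Longrightarrow\quad w^*Av=v^*Aw=0\ \text{ for all }A\in\mathcal V.\tag{1}$$
Write $P_W$ for the orthogonal projection onto a subspace $W$.

**Lemma 1.** *If an operator system $\mathcal V\subseteq M_n$ has no $k$-clique, then there is a subspace $W\subseteq\mathbb C^n$ with $\operatorname{codim}W<k^2$ and $\dim P_W\mathcal VP_W<k^2$.*

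*Proof.* Among all $n\times k$ matrices, choose $X$ to maximize $r=\dim X^*\mathcal VX$. Then $r<k^2$. Otherwise $X$ would have rank $k$, and the projection $P$ onto its range would be a $k$-clique, because $X^*(P\mathcal VP)X=X^*\mathcal VX=M_k$.

So $X^*\mathcal VX$ is a proper subspace of $M_k$ that is closed under adjoints. Hence there is a Hermitian $C\neq0$ with $\operatorname{tr}(CX^*BX)=0$ for all $B\in\mathcal V$. After dividing $C$ by a nonzero eigenvalue, we have $Cu=u$ for some unit vector $u$. Put
$$v=Xu,\qquad W=(\mathcal Vv)^\perp,\qquad \mathcal K=\{A\in\mathcal V:X^*AX=0\}.$$
We will show that every $A\in\mathcal K$ satisfies $Av=0$ and $P_WAP_W=0$. Since $\mathcal K$ has codimension $r$ in $\mathcal V$, this gives $\operatorname{codim}W=\dim\mathcal Vv\le r$ and $\dim P_W\mathcal VP_W\le r$, as required.

Fix $A\in\mathcal K$ and $w\in\mathbb C^n$. For real $t$, let $X_t=X+twu^*$. Expanding gives
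$$\operatorname{tr}(CX_t^*BX_t)=t\,(w^*Bv+v^*Bw)+t^2\,w^*Bw\qquad(B\in\mathcal V).\tag{2}$$

For small $t$ there are $A_t\in\mathcal V$ with $X_t^*A_tX_t=0$ and $A_t\to A$ as $t\to0$. To see this, regard $X_t^*BX_t=0$ as a linear system in the coordinates of $B\in\mathcal V$. It has rank $r$ at $t=0$, and rank at most $r$ for every $t$ by the choice of $X$. An $r\times r$ minor that is nonzero at $t=0$ stays nonzero for small $t$, so its $r$ equations imply the others. Give the free coordinates the values they have in $A$, and solve for the remaining $r$ by Cramer's rule.

Putting $B=A_t$ in (2) and dividing by $t\ne0$, we get
$$w^*A_tv+v^*A_tw+t\,w^*A_tw=0.\tag{3}$$
Both claims follow from (3).

* Letting $t\to0$ gives $w^*Av+v^*Aw=0$ for every $w$. Replacing $w$ by $\mathrm iw$ gives $w^*Av-v^*Aw=0$. So $w^*Av=0$ for every $w$, that is, $Av=0$.
* If $w\in W$, the first two terms of (3) vanish by (1), so $w^*A_tw=0$. Letting $t\to0$ gives $w^*Aw=0$ for every $w\in W$. By polarization, $P_WAP_W=0$. ∎

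**Lemma 2.** *If an operator system $\mathcal V\subseteq M_m$ has dimension $d$ and $m>\ell d$, then $\mathcal V$ has an $\ell$-anticlique.*

*Proof.* Call a tuple of unit vectors $(x_i)$ *separated* if $x_i^*Ax_j=0$ for all $A\in\mathcal V$ and all $i\ne j$. Such a tuple is orthonormal, since $I\in\mathcal V$. If it has length at most $\ell$, then $\dim\sum_j\mathcal Vx_j\le\ell d<m$, so by (1) it extends to a separated tuple with one more vector. In particular, the compact set of separated $\ell$-tuples is nonempty.

Let $A_1,\dots,A_d$ be a basis of $\mathcal V$ consisting of Hermitian matrices, and put
$$q(x)=(x^*A_1x,\dots,x^*A_dx)\in\mathbb R^d.$$
Choose a separated tuple $(x_1,\dots,x_\ell)$ that minimizes
$$F=\sum_{i=1}^\ell\|q_i-c\|^2,\qquad\text{where } q_i=q(x_i)\ \text{ and }\ c=\frac1\ell\sum_{i=1}^\ell q_i .$$
Extend it to a separated tuple $(x_1,\dots,x_\ell,y)$.

Fix $i$, and for $0\le t\le1$ replace $x_i$ by $\sqrt{1-t}\,x_i+\sqrt t\,y$. The $\ell$-tuple remains separated. Because the cross terms vanish, $q_i$ moves to $q_i+t\,(q(y)-q_i)$. This point cannot be closer to $c$ than $q_i$ is. If it were, the sum of squared distances to $c$ would drop below $F$, and the sum of squared distances to the new mean would be at least as small. Differentiating its squared distance to $c$ at $t=0$ therefore gives
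$$\langle q_i-c,\ q(y)-q_i\rangle\ge0.$$
Sum over $i$ and use $\sum_i(q_i-c)=0$:
$$0\le\sum_i\langle q_i-c,\ q(y)-c\rangle-\sum_i\|q_i-c\|^2=-F.$$
Hence $q_i=c$ for all $i$. Thus $x_i^*A_ax_j=c_a\delta_{ij}$ for all $a,i,j$, and the rank $\ell$ projection $P=\sum_ix_ix_i^*$ satisfies $PA_aP=c_aP$ for all $a$. So $P\mathcal VP=\mathbb CP$. ∎

**Proof of the Theorem.** Suppose $\mathcal V$ has no $k$-clique, and take $W$ from Lemma 1. Then $P_W\mathcal VP_W$ is an operator system on $W$ of dimension at most $k^2-1$, and
$$\dim W\ge n-(k^2-1)>\ell(k^2-1).$$
By Lemma 2 it has an $\ell$-anticlique $P$. The range of $P$ lies in $W$, so $P\mathcal VP=P(P_W\mathcal VP_W)P=\mathbb CP$. ∎

## 3. Two consequences

**Corollary 3.** *For $k,\ell\ge2$,*
$$(\ell-1)(k^2-1)+1\ \le\ QR(k,\ell)\ \le\ (\ell+1)(k^2-1)+1.$$
*In particular, $QR(k,k)=k^3+O(k^2)$.*

*Proof.* The upper bound is the Theorem. The lower bound is Weaver's example [10, Proposition 2.1], which we recall. For $n=(\ell-1)(k^2-1)$, let $\mathcal V$ be spanned by $k^2-1$ mutually orthogonal projections $Q_j$ of rank $\ell-1$, so that $\sum_jQ_j=I$. Since $\dim\mathcal V<k^2$, there is no $k$-clique. If $P$ were an $\ell$-anticlique, each $PQ_jP$ would be a multiple of $P$ of rank less than $\ell$, hence zero. Summing over $j$ would give $P=0$. ∎

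Weaver [10] also showed that an operator system in $M_n$ with no $k$-clique has dimension less than $16k^8n$. Lemma 1 improves this bound.

**Corollary 4.** *An operator system $\mathcal V\subseteq M_n$ with no $k$-clique has dimension at most $(k^2-1)(2n+1)$.*

*Proof.* Take $W$ from Lemma 1, and let $s\le k^2-1$ be its codimension. The map $A\mapsto P_WAP_W$ on $\mathcal V$ has rank at most $k^2-1$. Its kernel has dimension at most $n^2-(n-s)^2\le2n(k^2-1)$. ∎
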